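\documentclass{amsart}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\Ga{\Gamma}
\def\ep{\varepsilon}
\def\1{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\M{\mathcal{M}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Product form and condensation in autocatalytic CRNs]{Product form and condensation in autocatalytic CRNs with arbitrary rate constants}
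\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J28, 60K35, 82C22, 92C42, 92E20}
\keywords{Reaction networks, product-form stationary distributions, non-reversible Markov process, condensation, Gallai tree}

\begin{abstract}
We study stochastically modeled reaction networks (CRNs) whose reactions have the form $S_i+(m-1)S_j\to mS_j$. Hoessly and Mazza obtained product-form stationary distributions for such networks under conditions on the rates that make the Markov chain reversible. We first replace these conditions by necessary and sufficient ones, which admit non-reversible networks of every molecularity. We then study condensation when there is no product form. For networks with the same highest molecularity, at least three, on every edge of the species graph, we prove that condensation occurs for all rate constants if and only if every block of this graph is a complete graph or an odd cycle.
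\end{abstract}

\maketitle

\section{Introduction}

When molecules are counted individually, a reaction network (CRN) is modeled by a continuous-time Markov chain, and its long-term behavior is read from a stationary distribution. This distribution is rarely explicit. The main exception is the class of complex balanced networks, whose stationary distributions are products of Poisson type \cite{ACK} and which are essentially characterized by this property \cite{CW}.

Hoessly and Mazza \cite{HM} found a second class, in general not weakly reversible, made of reactions $S_i+(m-1)S_j\to mS_j$. They assume that the monomolecular rates satisfy detailed balance, and that all rate vectors leading into a given species are proportional. The stationary distribution then has a non-Poisson product form. From this formula they deduce that for molecularity three or higher, under a dominance condition, all $N$ molecules belong to a single species with probability tending to one as $N\to\infty$. Their work builds on that for the inclusion process \cite{GRV,BDG}, and is related to the explosive condensation model of \cite{WE}.

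Other sufficient conditions for product form come from gluing networks \cite{Ho}, from network translation \cite{Hong}, and from the theory of particle systems. In the latter, \cite[Theorem 2.1]{CG} covers zero-range, reversible and certain homogeneous doubly stochastic dynamics, and criteria for translation invariant systems are given in \cite{Co,FGS}. Pascual-Escudero and Hoessly \cite{PH} approach the product-form property of a given network through algebraic relations among its rate constants.

Our first result, Theorem \ref{thm:prod}, settles the question for all autocatalytic networks whose monomolecular part is irreducible. It gives an explicit finite list of identities which is necessary and sufficient for product form. The main theorem of \cite{HM} is exactly its reversible case. The other solutions carry stationary currents, and they exist for every molecularity.

The same theorem shows that product form is exceptional, so one would like to know whether condensation depends on it. The closest result we know is due to Kim and Seo \cite{KS}. They prove condensation without a formula for the stationary distribution, for the (bimolecular) inclusion process on a complete graph with monomolecular rates that vanish as $N\to\infty$. We keep the rate constants fixed, allow any connected species graph, and assume that the highest molecularity is the same, and at least three, on all edges.

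Our second result, Theorem \ref{thm:cond}, shows that the answer is governed by the graph. If every block is a complete graph or an odd cycle, then the strongest form of condensation holds for all rate constants, and we find the exact order of the error. For every other graph there are rate constants for which even the weakest form fails. The proof combines a Lyapunov function near the condensed states with excessive measures on the faces of the simplex. An estimate needed for both directions is proved in the appendix.

\section{Reaction networks}

\subsection{Stochastic model}
A \textbf{reaction network} $\cG=(\cS,\cC,\cR)$ has species $\cS=\{S_1,\dots,S_n\}$, a finite set of complexes $\cC\subset\Z_{\ge0}^n$, and a set $\cR$ of reactions $\nu\to\nu'$ between complexes. We take $n\ge2$ and identify $\cS$ with $[n]=\{1,\dots,n\}$. The \textbf{molecularity} of $\nu\to\nu'$ is $|\nu|=\sum_i\nu_i$. Given rate constants $\kappa\in\R_{>0}^{\cR}$, this reaction takes the state $x$ to $x+\nu'-\nu$ at the mass-action rate $\kappa_{\nu\to\nu'}\prod_i(x_i)_{\nu_i}$, where $(t)_m=t(t-1)\cdots(t-m+1)$. We denote the generator of the resulting Markov chain by $\cA$.

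\subsection{Stationary distributions and product form}
In all our networks the irreducible components are the sets
$$\Ga_N=\{x\in\Z^n_{\ge0}:|x|=N\}.$$
Let $\pi_N$ be the stationary distribution on $\Ga_N$.

\begin{definition}
$(\cG,\kappa)$ has \textbf{product form} if there are functions $f_i:\Z_{\ge0}\to\R_{>0}$, not depending on $N$, such that $\pi_N(x)=Z_N^{-1}\prod_if_i(x_i)$ for all $N$ and all $x\in\Ga_N$.
\end{definition}

\subsection{Estimates for stationary distributions}
When $\pi_N$ is not explicit we use three elementary facts. Consider a Markov chain on a finite set $F$ with generator $\cA$, jump rates $q(x,y)$, total rates $q(x)=\sum_{y\ne x}q(x,y)\le Q$, and an invariant measure $\pi$. The master equation gives
\begin{equation}\label{onestep}
\pi(x)q(x,y)\le\pi(y)q(y).
\end{equation}
Next, for every function $V$ and every level $K$,
\begin{equation}\label{trunc}
\sum_{x:V(x)<K}\pi(x)\cA V(x)\ge0 .
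\end{equation}
Indeed, $\cA\min(V,K)$ has mean zero, is at most $\cA V$ on $\{V<K\}$, and is at most $0$ elsewhere. The third fact compares the chain with a simpler one.

\begin{lemma}\label{lem:escape}
Let $\emptyset\ne D\subset F$. Let $0\le\tilde q(x,y)\le q(x,y)$ be rates defined for $x\in D$, with $q(x)-\tilde q(x)\le\chi$ on $D$. Let $D'\subset F\setminus D$ contain every state outside $D$ that can be reached from $D$ by one $\tilde q$-jump. Suppose that $\mu:D\to\R_{>0}$ and $\ep>0$ satisfy
\begin{equation}\label{excessive}
\sum_{y\in D\setminus\{x\}}\frac{\mu(y)}{\mu(x)}\tilde q(y,x)-\tilde q(x)\le-\ep\qquad(x\in D).
\end{equation}
Then
$$\pi(D)\le2QTe^{\chi T}\pi(D'),\qquad\text{where}\quad T=\frac1\ep\log\frac{2\mu(D)}{\min_D\mu}.$$
\end{lemma}

\begin{proof}
By \eqref{excessive}, the semigroup $P_t$ of the $\tilde q$-chain killed on leaving $D$ satisfies $\mu P_t\le e^{-\ep t}\mu$. So from any $x\in D$ this chain enters $D'$ by time $T$ with probability at least $1/2$. Inside $D$, the $q$-chain is the $\tilde q$-chain with additional jumps, which we generate by thinning an independent Poisson process of rate $\chi$. Hence the $q$-chain enters $D'$ by time $T$ with probability at least $e^{-\chi T}/2$. On the other hand, with initial measure $\pi$, the mean number of jumps into $D'$ during $[0,T]$ is at most $TQ\pi(D')$.
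\end{proof}

\section{Autocatalytic CRNs}

\subsection{Notations}
For $i\ne j$ and $m\ge1$, let $\al^m_{i,j}$ be the rate constant of
\begin{equation}\label{reaction}
S_i+(m-1)S_j\to mS_j,
\end{equation}
with $\al^m_{i,j}=0$ if the reaction is absent. Let $\cR_{i,j}$ be the set of these reactions for fixed $i,j$. Together they produce the jump $x\to x-e_i+e_j$, which we call a jump from $i$ to $j$, at rate
$$x_i\,a_{ij}(x_j),\qquad\text{where}\quad a_{ij}(t)=\sum_{m\ge1}\al^m_{i,j}\,(t)_{m-1}.$$
We put $a_{ii}=0$, and write $n_j$ for the highest molecularity in $\bigcup_i\cR_{i,j}$.

\subsection{Autocatalytic and uniform networks}

\begin{definition}\label{def:auto}
A CRN is \textbf{autocatalytic} if all its reactions have the form \eqref{reaction} and the Markov chain on $[n]$ with rates $\al^1_{i,j}$ is irreducible. We let $\la\in\R^n_{>0}$ be an invariant measure of this chain, and put
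\begin{equation}\label{beta}
\be_j^m=\frac{\sum_i\la_i\al^m_{i,j}}{\sum_i\la_i\al^1_{i,j}},\qquad h_j(t)=1+\sum_{m=2}^{n_j}\be_j^m\,(t)_{m-1}.
\end{equation}
\end{definition}

\begin{remark}
Our use of the word is wider than that of \cite[Definition 3.1]{HM}. The networks defined there are those which also satisfy
\begin{equation}\label{HM}
\al^m_{i,j}=\al^1_{i,j}\be_j^m\quad\text{and}\quad\la_i\al^1_{i,j}=\la_j\al^1_{j,i}\qquad\text{for all }i,j,m .
\end{equation}
\end{remark}

\begin{definition}\label{def:unif}
An autocatalytic CRN is \textbf{uniform of molecularity $d+1$} if there is a connected undirected graph $G$ on $[n]$, its \textbf{species graph}, such that:
\begin{enumerate}
\item if $i$ and $j$ are not adjacent, then $\cR_{i,j}=\emptyset$;
\item if they are adjacent (written $i\sim j$), then $\cR_{i,j}$ contains $S_i\to S_j$ and has highest molecularity $d+1$.
\end{enumerate}
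We then write $A_{ij}=\al^{d+1}_{i,j}$.
\end{definition}

Uniformity puts no restriction on the rate constants. For $i\sim j$ and integers $t\ge0$ it gives
\begin{equation}\label{abounds}
c(t+1)^d\le a_{ij}(t)\le C(t+1)^d,\qquad |a_{ij}(t)-A_{ij}t^d|\le C(t+1)^{d-1}.
\end{equation}
Here and below, $c$ and $C$ are positive constants which may change from line to line. They never depend on the state or on the number of molecules.

\subsection{Examples}

\begin{example}\label{ex:cycle}
For $m\ge2$, the network
$$S_1\xrightarrow{\kappa_1}S_2\xrightarrow{\kappa_2}S_3\xrightarrow{\kappa_3}S_1,\qquad S_1+(m-1)S_3\xrightarrow{\kappa_4}mS_3$$
is autocatalytic. It violates both parts of \eqref{HM} for every $\kappa$.
\end{example}

\begin{example}\label{ex:majority}
Given a connected graph $G$, take the reactions $S_i\to S_j$ and $S_i+2S_j\to3S_j$ for all ordered pairs $i\sim j$. This network is uniform of molecularity three. It is a version with many opinions of the majority rule discussed in \cite[\S3.3]{HM}.
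\end{example}

\section{Characterization of product-form stationary distributions}

\subsection{Necessary and sufficient conditions}
We reduce the master equation to an identity for each pair of species, as is customary for misanthrope processes \cite{Co,FGS}. Since mass-action rates are polynomials, this identity can be solved completely, without any homogeneity assumption.

\begin{theorem}\label{thm:prod}
An autocatalytic CRN has product form if and only if the following holds for all $i\ne j$ with $n_j\ge2$.
\begin{enumerate}
\item[(P1)] If $n_i=1$, then $\la_i\al^m_{i,j}=\la_j\al^1_{j,i}\be_j^m$ for all $m\ge2$.
\item[(P2)] If $n_i\ge2$, then $\al^m_{i,j}=\al^1_{i,j}\be_j^m$ for all $m\ge2$, and
$$\la_i\al^1_{i,j}=\la_j\al^1_{j,i}\qquad\text{or}\qquad\big(n_i=n_j=2\ \text{ and }\ \la_i\be_i^2=\la_j\be_j^2\big).$$
\end{enumerate}
In this case
\begin{equation}\label{formula}
\pi_N(x)=Z_N^{-1}\prod_{i=1}^nf_i(x_i),\qquad f_i(t)=\frac{\la_i^t}{t!}\prod_{l=0}^{t-1}h_i(l),
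\end{equation}
and the chain is reversible on every $\Ga_N$ if and only if \eqref{HM} holds.
\end{theorem}

\begin{proof}
After normalizing $f_i(0)=1$, any positive functions $f_i$ can be written as in \eqref{formula}, for some numbers $\la_i>0$ and positive functions $h_i$ with $h_i(0)=1$. For the moment $\la$ and $h$ denote these unknowns. Put
$$J_{ij}(t)=\la_ia_{ij}(t),\qquad\rho_{ij}(t)=J_{ij}(t)/h_j(t).$$
Dividing the master equation at $x$ by $\prod_if_i(x_i)$, we get
\begin{equation}\label{master}
\Theta(x):=\sum_{i\ne j}\Theta_{ij}(x_i,x_j)=0,\qquad\Theta_{ij}(s,t)=\frac t{\la_j}\big(h_i(s)\rho_{ij}(t-1)-J_{ji}(s)\big),
\end{equation}
where $\Theta_{ij}(s,0)=0$. We have $\Theta(x)=\sum_j\Theta(x_je_j)+\sum_{i<j}U_{ij}(x_i,x_j)$, where
$$U_{ij}(s,t)=\Theta_{ij}(s,t)-\Theta_{ij}(0,t)+\Theta_{ji}(t,s)-\Theta_{ji}(0,s)$$
vanishes if $st=0$. So $\Theta\equiv0$ if and only if all $\Theta(te_j)$ and all $U_{ij}(s,t)$ vanish.

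For $t\ge1$, the equation $\Theta(te_j)=0$ reads
$$\sum_iJ_{ij}(t-1)=h_j(t-1)\sum_iJ_{ji}(0).$$
For $t=1$ these equations say that $\la$ is invariant for the monomolecular chain. The others then say that $h_j$ is given by \eqref{beta}. We assume this from now on. In particular, $h_j$ is a polynomial of degree $n_j-1$, and every $\rho_{ij}$ is bounded, since $\sum_i\rho_{ij}$ is constant.

For a polynomial $g$, let $\nabla g$ be the polynomial $(g(t)-g(0))/t$. After multiplication by $\la_i\la_j/(st)$, the equation $U_{ij}(s,t)=0$ becomes
\begin{equation}\label{pair}
\la_i\big(\nabla h_i(s)\rho_{ij}(t-1)-\nabla J_{ji}(s)\big)+\la_j\big(\nabla h_j(t)\rho_{ji}(s-1)-\nabla J_{ij}(t)\big)=0
\end{equation}
for $s,t\ge1$. It remains to show that \eqref{pair} is equivalent to the conditions of the theorem for the pairs $(i,j)$ and $(j,i)$. We may assume $n_i\le n_j$.

\emph{Case $n_i=1$.} Here $h_i\equiv1$, and $\rho_{ji}=J_{ji}$ is constant. So \eqref{pair} says that $J_{ij}(t)-J_{ij}(0)=J_{ji}(0)(h_j(t)-1)$. This always holds if $n_j=1$, and is (P1) if $n_j\ge2$.

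\emph{Case $n_i=n_j=2$.} All terms $\nabla(\cdot)$ in \eqref{pair} are constant, and $\nabla h_i=\be_i^2>0$, $\nabla h_j=\be_j^2>0$. So \eqref{pair} forces $\rho_{ij}$ and $\rho_{ji}$ to be constant, which is the first part of (P2) for both pairs. When they are constant, \eqref{pair} reduces to
\begin{equation}\label{current}
\big(J_{ij}(0)-J_{ji}(0)\big)\big(\la_i\nabla h_i(s)-\la_j\nabla h_j(t)\big)=0 .
\end{equation}
This is the second part of (P2).

\emph{Case $n_i\ge2$, $n_j\ge3$.} If (P2) holds for both pairs, then \eqref{pair} again reduces to \eqref{current}, whose first factor is zero. Conversely, assume \eqref{pair} and subtract from it the same equation with $s=1$. We find that $\nabla h_j(t)\big(\rho_{ji}(s-1)-\rho_{ji}(0)\big)$ is bounded in $t$. Since $\nabla h_j(t)\to\infty$, the function $\rho_{ji}$ is constant. With the polynomial $E=J_{ij}-J_{ji}(0)h_j$, equation \eqref{pair} now reads
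$$\la_i\nabla h_i(s)\,E(t-1)=\la_jh_j(t-1)\,\nabla E(t).$$
Fix $s$ with $\nabla h_i(s)>0$. If $E$ were a nonzero constant, only the right side would vanish. If $\deg E\ge1$, the right side would have degree $\deg E+n_j-2>\deg E$. Hence $E=0$. Thus $\rho_{ij}$ is constant and $J_{ij}(0)=J_{ji}(0)$, which gives (P2) for both pairs.

Finally, reversibility means that every $\Theta_{ij}$ in \eqref{master} vanishes. This says that $\rho_{ij}(t)=\rho_{ji}(s)$ for all $s,t\ge0$, which is \eqref{HM}.
\end{proof}

\subsection{Consequences}

\begin{example}
In Example \ref{ex:cycle} we have $\la_i=1/\kappa_i$, $n_1=n_2=1$ and $\be_3^m=\kappa_4/\kappa_1$. Condition (P1) holds for $(1,3)$ and for $(2,3)$. So for all rate constants and all $m\ge2$,
$$\pi_N(x)=Z_N^{-1}\prod_{i=1}^3\frac{\kappa_i^{-x_i}}{x_i!}\ \prod_{l=0}^{x_3-1}\Big(1+\frac{\kappa_4}{\kappa_1}(l)_{m-1}\Big).$$
This chain is not reversible, and it falls under none of the cases of \cite[Theorem 2.1]{CG}.
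\end{example}

\begin{remark}
The second alternative in (P2) contains the doubly stochastic inclusion process of \cite{GRV}. In all cases the functions $f_i$ belong to the family found in \cite{HM}. The asymptotic analysis of \cite[\S5]{HM} uses only these functions, so it applies to every network satisfying (P1) and (P2).
\end{remark}

If all $n_j\ge3$, only the first alternative of (P2) is available, and we obtain a converse to \cite[Theorem 4.1]{HM}.

\begin{corollary}\label{cor:rigid}
An autocatalytic CRN with $n_j\ge3$ for all $j$ has product form if and only if \eqref{HM} holds.
\end{corollary}

\section{Condensation without product form}

Throughout this section, $\cG$ is uniform of molecularity $d+1\ge3$ with species graph $G$. If $n\ge3$, some vertex has two neighbours. Then Corollary \ref{cor:rigid} shows that product form fails for almost all rate constants.

\subsection{Condensation and the species graph}
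Let $\M(x)=\max_ix_i$. The strongest and the weakest notions of condensation in \cite{HM} are
\begin{enumerate}
\item[(C1)] $\pi_N(\M=N)\to1$ as $N\to\infty$;
\item[(C3)] $\pi_N(\M\ge\delta N)\to1$ as $N\to\infty$, for all $\delta\in(0,1)$.
\end{enumerate}
A \textbf{block} of a graph is a maximal connected subgraph without a cut vertex of its own. A connected graph is a \textbf{Gallai tree} if each block is a complete graph or an odd cycle. Trees and complete graphs are examples.

\begin{theorem}\label{thm:cond}
Let $\cG$ be uniform of molecularity $d+1\ge3$, with species graph $G$.
\begin{enumerate}
\item If $G$ is a Gallai tree, then for every $\kappa\in\R^{\cR}_{>0}$ there are $c,C>0$ such that, for all large $N$,
$$cN^{1-d}\le\pi_N(\M<N)\le CN^{1-d}.$$
\item If $G$ is not a Gallai tree, then there are $\kappa\in\R^{\cR}_{>0}$, a set $I$ of at least two species, and $c>0$ such that, for all large $N$,
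$$\pi_N\big(x_i\ge cN\text{ for all }i\in I\big)\ge1-e^{-cN}.$$
\end{enumerate}
In particular, each of (C1) and (C3) holds for all rate constants if and only if $G$ is a Gallai tree.
\end{theorem}

Thus the network of Example \ref{ex:majority} always condenses on a ring of odd length, but not always on a ring of even length.

\begin{remark}
The theorem does not say which species carries the condensate, and it does not treat networks whose highest molecularity varies between edges. The results of \cite{HM} address both points when \eqref{HM} holds.
\end{remark}

Gallai trees enter through the next lemma. A set of vertices is \textbf{independent} if no two of them are adjacent. We call a cycle $v_1u_1v_2u_2\cdots v_pu_p$ with $p\ge2$ \textbf{alternating} if $\{v_1,\dots,v_p\}$ is independent in $G$.

\begin{lemma}\label{lem:gallai}
A connected graph is a Gallai tree if and only if it has no alternating cycle. In a Gallai tree, the edges meeting a given independent set form a forest.
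\end{lemma}

\begin{proof}
An even cycle of a Gallai tree lies in a complete block, so it is not alternating. For the converse we use Rubin's block lemma (\cite{ERT}, see also \cite{CR}): a $2$-connected graph which is neither complete nor an odd cycle contains an even cycle with at most one chord. One of the two parity classes of such a cycle is independent. The last assertion holds because a cycle of edges meeting an independent set is alternating.
\end{proof}

We prove part (1) of Theorem \ref{thm:cond} in \S\ref{s:stable} and \S\ref{s:gallai}, and part (2) in \S\ref{s:counter}.

\subsection{Stability of condensed states}\label{s:stable}
In this subsection $G$ is any connected graph. Given a nonempty independent set $I$, let $B$ be the set of its neighbours. Let $R_\ell$ be the set of vertices at distance $\ell\ge2$ from $I$, and let $R=\bigcup_{\ell\ge2}R_\ell$. For a state $x$ we put
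$$b=\sum_{j\in B}x_j,\qquad r=\sum_{j\in R}x_j,\qquad w=\sum_{j\in R_2}x_j,\qquad k=b+r .$$
A jump from $I$ to $B$ is an \textbf{emission}, and a jump from $B$ to $I$ is an \textbf{absorption}.

Let $\cA_R$ be the generator on $\Z^R_{\ge0}$ of the jumps within $R$. Let $c_0$ be the least of the $\al^1_{l,j}$ with $l\in R$, $j\in B$ and $l\sim j$ (put $c_0=1$ if $R=\emptyset$). We kill the $\cA_R$-chain at rate $c_0w$, and write $\tau(\xi)$ for its mean lifetime when it starts from $\xi\ne0$. The following bound is proved in the appendix.

\begin{lemma}\label{lem:life}
If $|\xi|=r\ge1$, then $\tau(\xi)\le T_r$, where $T_r=Cr^{d-1}(1+\log r)^C$. If $A_{uv}=1$ for all adjacent $u,v\in R$, one can take $T_r=Cr^{d-1}$. The constants depend only on $\cG$ and on the rate constants of the $\cR_{i,j}$ with $i\in R$.
\end{lemma}

From $\tau$ we build a Lyapunov function which grows exponentially in $k$.

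\begin{lemma}\label{lem:lyap}
Let $\theta\in(1,2]$ and $\Lambda>0$. Let $\sigma>0$ be such that the jumps from $B$ to $R$ always have total rate at most $\sigma b(w+1)^d$. Then there are a function $V$ on $\Ga_N$ and constants $c_1,C_1>0$ such that
\begin{equation}\label{Vsize}
\min(1,\sigma/\Lambda)\,\theta^k\le V\le\big(2+C_1\sigma(N+1)^d/\Lambda\big)\theta^k
\end{equation}
and the following holds at every state.
\begin{enumerate}
\item[(a)] If $b=0$, then
$$\cA V\le\theta^k\Big(-\frac{c_1}{T_k}\1_{\{k\ge1\}}-c_1w+\frac{C_1\sigma N(w+1)^d}{\Lambda}\Big).$$
\item[(b)] Suppose that $b\ge1$ and $\Lambda\ge C_1(1+\sigma)(k+1)^d$. If absorptions have total rate at least $\Lambda b$ and emissions have total rate at most $\Lambda b/8$, then $\cA V\le-\sigma\theta^k$.
\end{enumerate}
The constants $c_1,C_1$ depend only on $\cG$, on $\theta$, on the rate constants of the $\cR_{i,j}$ with $i\in R$, and on an upper bound for those with $i\in I$.
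\end{lemma}

\begin{proof}
Let $\eta=(\theta-1)/5$, and let $\xi$ be the restriction of $x$ to $R$. Put
$$V_1=\theta^r\Big(1+\eta\frac{\tau(\xi)}{T_r}\Big),\qquad V_2=\theta^k(w+1)^d\1_{\{b\ge1\}},\qquad V=V_1+\frac{16\sigma}{(\theta-1)\Lambda}V_2,$$
with $V_1=1$ if $r=0$. Then \eqref{Vsize} holds.

For $r\ge1$ we have $\cA_R\tau=-1+c_0w\tau$. So the jumps within $R$ contribute at most $\theta^r\eta(-1/T_r+c_0w)$ to $\cA V_1$. The jumps from $R$ to $B$ have total rate at least $c_0w$, and each lowers $V_1$ by at least $\theta^r-\theta^{r-1}(1+\eta)\ge2\eta\theta^r$. A jump from $B$ to $R$ raises $V_1$ by at most $3\theta^r$. Hence
\begin{equation}\label{V1}
\cA V_1\le\theta^r\Big(-\frac\eta{T_r}\1_{\{r\ge1\}}-\eta c_0w+3\sigma b(w+1)^d\Big).
\end{equation}
If $b=0$, the jumps into $B$ have total rate at most $CN$. So $\cA V_2\le CN\theta^k(w+1)^d$, which gives (a).

Now assume the hypotheses of (b). Absorptions contribute at most $-(\theta-1)\Lambda bV_2/2$ to $\cA V_2$, and emissions at most $(\theta-1)\Lambda bV_2/8$. The other jumps preserve $k$, so they raise $V_2$ only if they raise $w$. Such jumps have total rate at most $(Cr+\sigma b)(w+1)^d$, and each raises $V_2$ by at most $2^dV_2/(w+1)$. If $C_1$ is large, they therefore contribute at most $(\theta-1)\Lambda V_2/8$. Thus $\cA V_2\le-(\theta-1)\Lambda bV_2/4$. Together with \eqref{V1}, this gives $\cA V\le-\sigma b(w+1)^d\theta^k$.
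\end{proof}

Until the end of \S\ref{s:gallai} the rate constants are fixed, $N$ is large, and
$$\gamma=\frac1{20d},\qquad L_1=N^{1-\gamma},\qquad L=N^{1-2\gamma},\qquad\omega=\frac NL=N^{1/(10d)}.$$

\begin{proposition}\label{prop:stable}
For every species $i$,
$$\sum_{x:\,1\le N-x_i\le L_1}\pi_N(x)\,2^{(N-x_i)/2}\le CN^{1-d}.$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:lyap} with $I=\{i\}$, so that $k=N-x_i$. We take $\theta=2$, a constant $\sigma$, and $\Lambda=cN^d$, with $c$ so small that absorptions have rate at least $\Lambda b$ whenever $x_i\ge N/2$. For $K=4^{L_1}$, \eqref{Vsize} gives
$$\{k\le L_1\}\subset\{V<K\}\subset\{k\le3L_1\}.$$
Let $1\le k\le3L_1$. If $b\ge1$, emissions have rate at most $CN(b+1)^d=o(\Lambda b)$, and $(k+1)^d=o(\Lambda)$. So (b) applies. If $b=0$, the positive term in (a) is at most $CN^{1-d}(w+1)^d$. This is $o(w)$ if $w\ge1$, and by Lemma \ref{lem:life} it is $o(1/T_k)$ if $w=0$. Since $T_k$ grows polynomially, we get $\cA V\le-c2^{k/2}$ in all cases. At $k=0$, (a) gives $\cA V\le CN^{1-d}$. The result now follows from \eqref{trunc}.
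\end{proof}

\subsection{Condensation on Gallai trees}\label{s:gallai}
We next show that the stationary distribution has no deep well inside a face
$$F_I=\{x\in\Ga_N:x_j=0\text{ for all }j\notin I\}.$$
For $D\subset F_I$, let $\partial D$ be the set of states in $F_I\setminus D$ of the form $x-e_i+e_j$ with $x\in D$ and $i,j\in I$.

\begin{proposition}\label{prop:face}
Let $G$ be a Gallai tree and let $I\subset[n]$, $|I|\ge2$. For all large $N$ and all $D\subset\{x\in F_I:\min_{i\in I}x_i\ge L\}$,
$$\pi_N(D)\le e^L\,\pi_N(\partial D).$$
\end{proposition}

\begin{proof}
As in \cite{BL,KS}, we consider the trace of the chain on $F_I$. Its rate $q(x,y)$, for $y\ne x$, is the sum over $z$ of the rate of the jump $x\to z$, times the probability that the chain started at $z$ first visits $F_I$ at $y$. The restriction of $\pi_N$ to $F_I$ is invariant for $q$, and $q(x)\le CN^{d+1}$. It suffices to apply Lemma \ref{lem:escape} with $D'=\partial D$ in such a way that $T\le N^C$ and $\chi T=o(L)$. In checking \eqref{excessive} we sum over all $y=x+e_i-e_j$ with $i\ne j$ in $I$, which can only increase the left side. Put
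$$\eta=NL^{-d},\qquad\delta=\omega^d/N=N^{-9/10},$$
so that $\eta\le\delta$ and $1/L\le\delta$.

\medskip
\emph{Case 1: $I$ is not independent.} Let $\tilde q(x,x-e_i+e_j)=x_ia_{ij}(x_j)$ for $i,j\in I$. The jumps leaving $F_I$ are monomolecular, so $\chi\le CN$. Take $\mu(x)=\prod_{i\in I}x_i^{-1}$, the Dulac function familiar from replicator and Lotka--Volterra equations \cite{HS}. The left side of \eqref{excessive} is at most
$$\sum_{i,j\in I}x_ix_j\Big(\frac{a_{ij}(x_j-1)}{x_j-1}-\frac{a_{ij}(x_j)}{x_j}\Big)\le-c\sum_{i,j\in I,\ i\sim j}x_ix_j^{d-1}\le-cL^d,$$
where we used $d\ge2$. Thus $T\le CL^{-d}\log N$ and $\chi T=o(1)$.

\medskip
\emph{Case 2: $I$ is independent and two of its vertices have a common neighbour.} By Lemma \ref{lem:gallai}, the edges between $I$ and $B$ form a forest. Hence two vertices of $I$ have at most one common neighbour, and there are numbers $\nu_j>0$ with
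$$\nu_i\al^1_{i,u}=\nu_uA_{ui}\qquad(i\in I,\ u\in B,\ i\sim u).$$
For distinct $i,j\in I$ with common neighbour $u$, and $y\in\Ga_{N-1}$ supported on $I$, define
$$\bar q(y+e_i,y+e_j)=(y_i+1)\al^1_{i,u}\,\frac{A_{uj}(y_j+1)^d}{\sum_{l\in I,\,l\sim u}A_{ul}(y_l+1)^d}.$$
Let all other rates $\bar q$ be zero. By the choice of $\nu$, these rates are reversible with respect to
$$\rho(x)=\prod_{i\in I}\nu_i^{x_i}(x_i!)^{d-1}.$$
From $x=y+e_i\in D$, the original chain can only make emissions, at total rate $O(N)$. In the state $y+e_u$, the absorption by $l\sim u$ has rate $A_{ul}(y_l+1)^d(1+O(1/L))$, and the jumps which are not absorptions have total rate $O(N)$. So we may take $\tilde q=(1-C\delta)\bar q$, with $\chi\le CN\delta=C\omega^d$.

Let $\vartheta=N^{-1/2}$ and $\mu=\rho^\vartheta$. By reversibility,
\begin{equation}\label{inflow}
\sum_z\frac{\mu(z)}{\mu(x)}\bar q(z,x)=\sum_z\bar q(x,z)\Big(\frac{\rho(x)}{\rho(z)}\Big)^{1-\vartheta}.
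\end{equation}
Fix $x\in D$ and a pair $i,j$ with a common neighbour, and put $g=\log\big(\nu_jx_j^{d-1}/(\nu_ix_i^{d-1})\big)$. The $\bar q$-rates from $x$ to the two states $z_\pm=x\pm(e_j-e_i)$ can be written as $Pe^{\pm s}$, where $P>0$, $2s=g+\zeta$ and $|\zeta|\le C/L$. Moreover $\rho(x)/\rho(z_\pm)\le e^{\mp g}(1+1/N)^{-1}$. So the pair contributes $2P\cosh s$ to $\bar q(x)$, and at most
$$2P(1+1/N)^{-1/2}\cosh\big(s-(1-\vartheta)g\big)$$
to \eqref{inflow}. Now $|s-(1-\vartheta)g|\le(1-2\vartheta)|s|+|\zeta|$. Since $\log\cosh t$ is convex, nonnegative and at most $t^2/2$,
$$\log\cosh\big(s-(1-\vartheta)g\big)\le(1-2\vartheta)\log\cosh s+2\vartheta\log\cosh\frac\zeta{2\vartheta}\le\log\cosh s+\frac{\zeta^2}{4\vartheta}.$$
We have $\zeta^2/\vartheta\le C\omega^2N^{-3/2}=o(1/N)$. Therefore \eqref{inflow} is at most $(1-c/N)\bar q(x)$. As $\bar q(x)\ge cL\omega^{-d}$, condition \eqref{excessive} holds with $\ep=c\omega^{-d-1}$. Finally $|\log\rho|\le CN\log N$. So $T\le C\omega^{d+1}N^{1/2}\log N$, and
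$$\chi T\le C\omega^{2d+1}N^{1/2}\log N\le CN^{3/4}\log N=o(L).$$

\medskip
\emph{Case 3: the vertices of $I$ are at mutual distance at least three.} Every $u\in B$ now has exactly one neighbour in $I$. For $l\notin I$ and $j\in I$, let $p_l(j)$ be the probability that the monomolecular chain started at $l$ first visits $B$ (time $0$ included) at a neighbour of $j$. For distinct $i,j\in I$ put
$$c_{ij}=\sum_{u\sim i}\ \sum_{l\sim u,\ l\ne i}\frac{\al^1_{i,u}\al^1_{u,l}}{A_{ui}}\,p_l(j).$$
A shortest path between a closest pair $i,j$ in $I$ shows that some $c_{ij}$ is positive.

\begin{claim}
Uniformly in $x\in D$, we have $q(x,x-e_i+e_j)=c_{ij}x_i^{1-d}+O(\eta\delta)$. The remaining rates $q(x,y)$ have sum $O(\eta\delta)$.
\end{claim}

To prove the claim, call a jump \emph{slow} if both its ends are outside $I$. A \emph{burst} is an excursion of the chain away from the set $\{b=0\}$. Consider a burst which starts with an emission, from a state with $k\le1$ and $\min_{i\in I}x_i\ge L-1$. Until four further emissions or slow jumps have occurred, both $k$ and the number of jumps are bounded. During that period, each jump is an emission with conditional probability $O(\eta)$, and is slow with conditional probability $O(L^{-d})=O(\eta/N)$. Note that $\eta^4\le\eta^2/N$. So, except with probability $O(\eta^2/N)$, the burst is of one of two types.
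\begin{enumerate}
\item[(i)] It has no slow jump. Every emitted molecule then returns to its source, and the burst ends in the state where it began.
\item[(ii)] It has one slow jump and no further emission. This has probability $O(\eta/N)$.
\end{enumerate}
From $x\in D$, bursts start at rate $O(N)$, so the exceptional ones have rate $O(\eta^2)$. A burst of type (ii) moves a molecule from some $i$ to some $u\sim i$, and then to some $l\sim u$ with $l\ne i$. If $l\in B$, an absorption follows. For given $i,u,l$ its rate is
$$x_i\al^1_{i,u}\frac{\al^1_{u,l}}{a_{ui}(x_i-1)}(1+O(\eta))=\frac{\al^1_{i,u}\al^1_{u,l}}{A_{ui}}x_i^{1-d}(1+O(\delta)),$$
and $x_i^{1-d}\le\eta$. If $l\in R$, the molecule goes on to move as the monomolecular chain, when time is counted only on $\{b=0\}$. Its mean time to reach $B$ is bounded. Meanwhile, bursts which start with an emission and are not of type (i) occur at rate $O(\eta)$. Once the molecule is in $B$, the next jump absorbs it with probability $1-O(\eta)$. Hence the chain returns to $F_I$ at $x-e_i+e_j$ with probability $p_l(j)+O(\eta)$ for each $j\in I$, and elsewhere with probability $O(\eta)$. This proves the claim.

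Since $\eta\delta=\omega^{2d}N^{-d}=o(N^{1-d})$, we may take
$$\tilde q(x,x-e_i+e_j)=c_{ij}\big(x_i^{1-d}-C\eta\delta\big),\qquad\chi=O(\omega^{2d}N^{-d}).$$
With $\mu\equiv1$, the left side of \eqref{excessive} is at most
$$\sum_{i\ne j}c_{ij}\big((x_i+1)^{1-d}-x_i^{1-d}\big)\le-cN^{-d}.$$
Thus $T\le CN^d\log N$ and $\chi T\le C\omega^{2d}\log N=o(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}(1)]
Let
$$U=\{N-\M>L_1\},\qquad\Sigma=\{L_1/2\le N-\M\le L_1\}.$$
Proposition \ref{prop:stable} gives $\pi_N(1\le N-\M\le L_1)\le CN^{1-d}$ and $\pi_N(\Sigma)\le C2^{-L_1/4}$. To bound $\pi_N(U)$, we show that for every $x\in U$ there is a state $z$ with
\begin{equation}\label{round}
\pi_N(x)\le e^{CL\log N}\pi_N(z),
\end{equation}
such that either $z\in\Sigma$, or $z\in U$ and $z$ has smaller support than $x$.

Let $I$ be the support of $x$, so that $|I|\ge2$. Let $D=\{y\in F_I\cap U:\min_{i\in I}y_i\ge L\}$. If $x\in D$, Proposition \ref{prop:face} gives $y\in\partial D$ with $\pi_N(x)\le(N+1)^ne^L\pi_N(y)$. If $x\notin D$, put $y=x$. In both cases $y$ has support $I$. If $y\notin U$, then $y\in\Sigma$ and we take $z=y$. Otherwise $y_i<L$ for some $i\in I$. We move these $y_i$ molecules along a path of $G$ to another vertex of $I$, and call the result $z$. This takes at most $nL$ jumps, each of rate at least $c$, while all total rates are at most $CN^{d+1}$. So \eqref{onestep} gives \eqref{round}. Also $N-\M(z)>L_1-L\ge L_1/2$, so $z\in U\cup\Sigma$.

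After at most $n$ such steps we arrive in $\Sigma$. Since $L\log N=o(L_1)$,
$$\pi_N(U)\le e^{CL\log N}\pi_N(\Sigma)\le e^{-cL_1}.$$
This proves the upper bound. It follows that $\pi_N(Ne_i)\ge1/(2n)$ for some $i$. For $j\sim i$, the jump from $Ne_i$ to $y=(N-1)e_i+e_j$ has rate at least $cN$, and the total rate at $y$ is at most $CN^d$. By \eqref{onestep}, $\pi_N(y)\ge cN^{1-d}$.
\end{proof}

\subsection{Failure of condensation on all other graphs}\label{s:counter}
We drive molecules around an alternating cycle. The species $u_s$ stay almost empty, so $v_s$ feeds $v_{s+1}$ at a rate which is linear in $x_{v_s}$. This equalizes the species $v_s$.

\begin{proof}[Proof of Theorem \ref{thm:cond}(2)]
By Lemma \ref{lem:gallai} there is an alternating cycle $v_1u_1\cdots v_pu_p$. We read its indices modulo $p$, put $I=\{v_1,\dots,v_p\}$, and use the notation of \S\ref{s:stable}. For each $j\in B$ choose a neighbour $j^*\in I$, with $u_s^*=v_{s+1}$. For a small $\delta>0$, assign the following rate constants:
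\begin{itemize}
\item $1$ to the reactions in $\cR_{i,j}$ with $i\in R$, and to the reactions $S_{v_s}\to S_{u_s}$;
\item $\delta^{-d-1}$ to the reactions in $\cR_{j,j^*}$ with $j\in B$;
\item $\delta^2$ to all other reactions.
\end{itemize}
Let $\theta=e^{1/(2K_p)}\in(1,2]$, where $K_p\ge1$ depends only on $p$ and is defined in Step 2. In this proof the constants $c,C$ do not depend on $\delta$. We first take $\delta$ small and then $N$ large. Let
$$\Omega=\{x\in\Ga_N:\min_{i\in I}x_i\ge\delta N\}.$$
On $\Omega$, the jumps from $j$ to $j^*$, $j\in B$, have total rate at least $\Lambda b$, where $\Lambda=cN^d/\delta$. If $b\ge1$, all other jumps out of $I\cup B$ have total rate at most
\begin{equation}\label{badrate}
N+C\delta^2N^db .
\end{equation}

\emph{Step 1: the molecules outside $I$.} Let $V$ be given by Lemma \ref{lem:lyap} with $\sigma=C\delta^2$, so that $V\le C\theta^k$. By \eqref{badrate}, part (b) applies on $\Omega\cap\{b\ge1\}$. The positive term in (a) is at most
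$$C\delta^3N^{1-d}(w+1)^d\le C\delta^3(w+N^{1-d}),$$
and $T_k\le CN^{d-1}$ by the second part of Lemma \ref{lem:life}. So on $\Omega$ we have $\cA V\le-cN^{1-d}\theta^k$ if $k\ge1$, and $\cA V\le1$ if $k=0$. In particular
\begin{equation}\label{driftV}
\cA V\le2-N^{-d}\theta^k\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: the balance within $I$.} Put
$$y_s=x_{v_s}+\tfrac12\1_{\{x_{u_{s-1}}\ge1\}},\qquad\Phi=\Big(\sum_s\frac1{y_s}\Big)^{-1},\qquad W=\theta^Ne^{-\Phi},$$
with $\Phi=0$ if some $y_s=0$. Then $\min_sy_s/p\le\Phi\le\min_sy_s$. The derivatives $g_s=\partial\Phi/\partial y_s=\Phi^2/y_s^2$ are at most $1$, and $\sum_sy_sg_s=\Phi$. Within distance one of $\Omega$ we have $g_s\ge c\delta^2$, and for fixed $\delta$ the second derivatives of $\Phi$ are $O(1/N)$. We claim that
\begin{equation}\label{driftW}
\cA W\le-W+4N\theta^{k-\delta N}\qquad\text{on }\Omega .
\end{equation}

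Let $b\ge1$. A jump from $j$ to $j^*$ raises some $y_s$ by at least $1/2$ and lowers none, so it raises $\Phi$ by at least $c\delta^2$. The jumps which lower some $y_s$ are among those counted in \eqref{badrate}, and each lowers $\Phi$ by at most $1$. Hence
$$\cA W/W\le-c\delta N^db+C(N+\delta^2N^db)\le-1 .$$

Let $b=0$. Only emissions can lower $\Phi$. The jump from $v_s$ to $u_s$ has rate $y_s$. It lowers $y_s$ by $1$ and raises $y_{s+1}$ by $1/2$. The other emissions from $v_s$ have total rate at most $n\delta^2y_s$. We use $e^{t-t'}-1\le2t-t'/2$ for $t,t'\in[0,1]$, and $\Phi\ge\delta N/p$, to get
$$\frac{\cA W}W\le\sum_sy_s\Big((2+2n\delta^2)g_s-\frac{g_{s+1}}4\Big)+O(1)\le3\Phi-\frac14\sum_sy_sg_{s+1}.$$
If the right side is at most $-1$, then \eqref{driftW} holds. Otherwise $\sum_sy_sg_{s+1}\le16\Phi$, so
$$y_s/\Phi\le16\,(y_{s+1}/\Phi)^2\qquad\text{for all }s.$$
Some $y_s/\Phi$ is at most $p$. Going backwards around the cycle, we obtain $N-k=\sum_sy_s\le K_p\Phi$, with a constant $K_p\ge1$ that depends only on $p$. By the choice of $\theta$, we then have $W\le\theta^{N-2(N-k)}\le\theta^{k-\delta N}$. Since $\cA W\le3NW$, this proves \eqref{driftW}.

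\emph{Step 3: conclusion.} Let $Y=V+W$. By \eqref{driftV} and \eqref{driftW}, $\cA Y\le2-N^{-d-1}Y$ on $\Omega$. For $K=\theta^Ne^{-2\delta N}$ we have $\{Y<K\}\subset\{\Phi>2\delta N\}\subset\Omega$. So \eqref{trunc} gives
$$\sum_{x:Y(x)<K}\pi_N(x)Y(x)\le2N^{d+1}.$$
Let $m_0=\lceil6pK_p\delta N\rceil$, and let $z$ be a state with $\min_{i\in I}z_i=m_0$. Then $6\delta N\le\Phi(z)\le m_0+1$ and $V(z)\le C\theta^{N-m_0}\le C\theta^Ne^{-3\delta N}$. Thus $\theta^Ne^{-m_0-1}\le Y(z)<K$, and
\begin{equation}\label{shell}
\pi_N(z)\le2N^{d+1}e^{m_0+1}\theta^{-N}.
\end{equation}

Now let $x$ be any state with $\min_{i\in I}x_i<m_0$. Some $j$ has $x_j\ge N/n\ge(p+1)m_0$. For each $i\in I$ with $x_i<m_0$, we move $m=m_0-x_i$ molecules from $j$ to $i$ along a path. All $m$ of them cross one edge before any crosses the next. We end in a state $z$ as above. When $l$ of them have crossed an edge, the next one crosses at rate at least $c\delta^2(m-l)(l+1)^d$. All total rates are at most $C\delta^{-d-1}N^{d+1}$. By \eqref{onestep}, crossing one edge therefore multiplies $\pi_N$ by at least
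$$(c\delta^{d+3})^m\Big(\frac{m!}{N^m}\Big)^{d+1}\ge e^{-CN\delta\log(1/\delta)}.$$
Here we used $m!/N^m\ge m_0!/N^{m_0}\ge(m_0/(eN))^{m_0}$. At most $pn$ edges are crossed. Using \eqref{shell} and summing over $x$, we obtain
$$\pi_N\big(\min_{i\in I}x_i<m_0\big)\le N^Ce^{CN\delta\log(1/\delta)}\theta^{-N}.$$
Since $\theta$ does not depend on $\delta$, the right side is at most $\theta^{-N/2}$ for small $\delta$ and large $N$.
\end{proof}

\appendix
\section{Technical results on the killed chain}

We prove Lemma \ref{lem:life}. In this appendix all vertices and edges lie in $R$, and all states $\xi\in\Z^R_{\ge0}$ have $r\ge1$ molecules. The first lemma says that a species grows no faster than its own size allows, however large its neighbours are.

\begin{lemma}\label{lem:growth}
For each $t\in R$ there is a function $z_t$ with
$$|z_t(\xi)-\xi_t|\le H,\qquad\cA_Rz_t(\xi)\le C(\xi_t+1)^{d+1},$$
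where $H=1+\lceil\log_2r\rceil$. If $A_{uv}=1$ for all adjacent $u,v\in R$, this also holds with a constant $H\ge1$.
\end{lemma}

\begin{proof}
For $m\ge1$ and $u\sim t$, \eqref{abounds} gives
\begin{equation}\label{selflimit}
\xi_ua_{ut}(m)-\tfrac12ma_{tu}(\xi_u)\le C(m+1)^{d+1},
\end{equation}
because the left side is negative once $\xi_u\ge C(m+1)$. Define $\psi$ by $\psi(0)=0$ and $\psi(m+1)-\psi(m)=\min(1,2^{m-H})$, and put $z_t=\psi(\xi_t)$. If $\xi_t=0$, then $\cA_Rz_t\le Cr2^{-H}\le C$. If $\xi_t\ge1$, the bound follows from \eqref{selflimit}, since consecutive increments of $\psi$ differ by a factor of at most two. This proves the first assertion.

Now let all $A_{uv}=1$. Put $M_t=\max_{u\sim t}\xi_u$, with $M_t=0$ if $t$ has no neighbour, and let $P=\sum_{t:\xi_t=1}M_t$. It suffices to find a function $\Psi$, bounded uniformly in $r$, with
\begin{equation}\label{Psi}
\cA_R\Psi\le C-cP .
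\end{equation}
Indeed, $\cA_R(\xi_t-1)_+$ is zero if $\xi_t=0$, is at most $CP$ if $\xi_t=1$, and is at most $C(\xi_t+1)^{d+1}$ if $\xi_t\ge2$, by \eqref{selflimit}. So we can take $z_t=(\xi_t-1)_++C\Psi$.

Let $0<\ep\le1/(2n)$. Below, $c$ and $C$ do not depend on $\ep$, while $C_\ep$ may. Put $\Delta(-1)=\Delta(0)=0$, $\Delta(1)=\ep^2$, and $\Delta(m)=m^{-d}$ for $m\ge2$. The function $\varphi(m)=\sum_{l\ge m}\Delta(l)$ is nonincreasing and lies between $c(m+1)^{1-d}$ and $C(m+1)^{1-d}$. Define
$$\Psi=-\sum_u\varphi(\xi_u)+\ep\sum_t\Psi_t,\qquad\Psi_t=\1_{\{\xi_t=1\}}\varphi(M_t).$$
The two jumps along an edge $uv$ contribute
$$p_{uv}=\xi_va_{vu}(\xi_u)\Delta(\xi_u)-\xi_ua_{uv}(\xi_v)\Delta(\xi_u-1)$$
to $-\cA_R\varphi(\xi_u)$. For a vertex $t$ with at least one neighbour, choose a neighbour $\hat t$ with $\xi_{\hat t}=M_t$. Then
$$\cA_R\Psi_t\le\begin{cases}
CM_t(M_t+1)^{1-d}\le C&\text{if }\xi_t=0,\\
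-cM_t-\sum_{v\sim\hat t,\ v\ne t}p_{\hat tv}&\text{if }\xi_t=1,\\
C(M_t+1)&\text{if }\xi_t=2,\\
0&\text{if }\xi_t\ge3.
\end{cases}$$
For $\xi_t=1$ we used two facts. The jumps involving $t$ set $\Psi_t$ to zero, and have total rate at least $c(M_t+1)^d$. Under any other jump, the change of $\varphi(M_t)$ is at most that of $\varphi(\xi_{\hat t})$.

Let $n_{uv}$ be the number of $t\ne v$ with $\xi_t=1$ and $\hat t=u$. Then $n_{uv}\le n$ and $n_{uv}\xi_u\le P$, and
\begin{equation}\label{edges}
\cA_R\Psi\le C-c\ep P+C\sum_{t:\xi_t=2}M_t+\sum_{\text{edges }uv}E_{uv},
\end{equation}
where $E_{uv}=(1-\ep n_{uv})p_{uv}+(1-\ep n_{vu})p_{vu}$. Consider an edge with $M=\xi_u\ge\xi_v=m$. If $m\le2$, then $p_{uv}\le C$, and we get the following bounds.
\begin{itemize}
\item If $m=0$, then $E_{uv}\le0$.
\item If $m=1$, then $E_{uv}\le C+C\ep^2M\le C+C\ep^2P$.
\item If $m=2$, then $E_{uv}\le CM-c\ep^2M^d$.
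\end{itemize}
If $\xi_t=2$ and $M_t\ge3$, the edge $\hat tt$ is of the last kind. So the edges with $m=2$ and the third term of \eqref{edges} together contribute at most $C_\ep$.

Now let $m\ge3$, and put $s=M/m$ and $\zeta=1-s^{1-d}$. By \eqref{abounds},
$$p_{uv}\le m\zeta+C,\qquad p_{vu}\le-m\zeta s^d+Cs^{d-1}.$$
Hence
$$E_{uv}\le m\zeta\big(1-(1-\ep n_{vu})s^d\big)+Cs^{d-1}.$$
If $s\ge2$, this is at most $-ms^d/8+Cs^{d-1}\le C$. If $s<2$, the first term is positive only when $s^{-d}>1-\ep n_{vu}$. In that case $\zeta\le\ep n$, and the term is at most $m\cdot\ep n\cdot\ep n_{vu}\le n\ep^2P$.

Altogether $\cA_R\Psi\le C_\ep-(c\ep-C\ep^2)P$. A small fixed $\ep$ gives \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:life}]
We show that $\tau(\xi)\le Cr^{d-1}H^{d(n+1)}$, with $H$ as in Lemma \ref{lem:growth}. The \emph{front} of a state is the least $\ell$ for which $R_\ell$ is occupied. After the killing we let the front be $1$. An \emph{advance} is a transition which lowers the front. Every vertex of $R_\ell$, $\ell\ge3$, has a neighbour in $R_{\ell-1}$. So if the front layer holds $m$ molecules, advances occur at rate at least $cm$.

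Suppose first that the front layer $R_\ell$ holds one molecule and that $R_{\ell+1}$ holds at most $m$. Let $z=\sum_{t\in R_{\ell+1}}(z_t+H)$. This function dominates the number of molecules in $R_{\ell+1}$, and initially $z\le z_*:=m+2nH$. Let $S_1$ be the time of the first transition involving $R_2\cup\dots\cup R_\ell$. This includes the killing, which leaves $z$ unchanged. Let $S_2$ be the first time at which $z\ge4z_*$, and let $S=\min(S_1,S_2)$.

Before $S$, the transitions defining $S_1$ have total rate at most $Cz_*^d$, and $\cA_Rz\le Cz_*^{d+1}$. By Dynkin's formula and Markov's inequality,
$$1\le\mathbb P(S=S_1)+\mathbb P(S=S_2)\le Cz_*^d\,\E S+\frac{z_*+Cz_*^{d+1}\,\E S}{4z_*}.$$
Thus $\E S\ge cz_*^{-d}$. Advances have rate at least $c$, so the transition at time $S_1$ is an advance with probability at least $cz_*^{-d}$. After this advance the chain is either killed, or in the same situation with $m=0$. By iteration, with probability at least
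$$c(m+H)^{-d}H^{-dn}$$
the chain is killed before the front ever increases.

Call an advance \emph{final} if the front never increases after it. A trajectory has at most $n$ final advances. Consider any state, with $m\ge1$ molecules in its front layer. An advance from it is either the killing or leads to the situation just treated. So the rate of advances, each weighted by its probability of being final, is at least
$$cm(m+H)^{-d}H^{-dn}\ge cr^{1-d}H^{-d(n+1)}.$$
By the Markov property, the mean number of final advances is the mean integral of this weighted rate over the lifetime. Hence $n\ge cr^{1-d}H^{-d(n+1)}\tau(\xi)$.
\end{proof}

\end{document}
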